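\documentclass{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem*{thmA}{Theorem~\ref{thm:main}}
\newtheorem*{thmB}{Theorem~\ref{thm:powers}}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{table}{section}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Nm}{N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\II}{\mathbb I}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\fl}{\mathfrak l}

\begin{document}

\title{Hecke characters, Wieferich primes and sums of two cubes.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We prove an analogue of Wieferich's criterion for the equation
  $x^3+y^3=z^p$: if it has a non-trivial primitive solution, then
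  $p^2$ divides one of three explicit integers. For the exponent $p^k$
  the same holds with $p^{k+1}$ in place of $p^2$. This solves the
  equation for an explicit power of every prime. The proof combines
  the modular method with an anticyclotomic Hecke character of
  $\Q(\sqrt{-3})$ attached to a solution.
\end{abstract}

\maketitle

\section*{Introduction}
The generalized Fermat equation
\begin{equation}
  \label{eq:general}
  x^q+y^r=z^n, \qquad \frac1q+\frac1r+\frac1n<1,
\end{equation}
is one of the central open problems on Diophantine equations. An
integer solution $(a,b,c)$ is called \emph{primitive} if
$\gcd(a,b,c)=1$, and \emph{non-trivial} if $abc\neq0$. Darmon and
Granville \cite{DG} proved that each signature $(q,r,n)$ admits only
finitely many primitive solutions. Their proof relies on Faltings'
theorem and is not effective.

Among the infinite families of signatures, the one given by
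\begin{equation}
  \label{eq:33n}
  x^3+y^3=z^n
\end{equation}
has received much attention. It is expected to have no non-trivial
primitive solutions for $n\ge3$. This was proved by Euler for $n=3$,
by Bruin \cite{Bruin} for $n=4,5$, by Dahmen \cite{Dahmen} for
$n=7,11,13$ and by Kraus \cite{Kraus} for the primes between $17$ and
$10^4$. Chen and Siksek \cite{CS} extended the range to
$3\le n\le10^9$. Using quadratic reciprocity they also settled the
prime exponents in several residue classes, among them
$p\equiv2,3\pmod5$. Freitas \cite{Freitas} added the class
$p\equiv2\pmod3$ by a symplectic argument. Together these classes
contain about $84.4\%$ of the primes. What can be said about the
remaining ones?

All the results for large exponents start from the Frey curve
\[
  E_{a,b}: Y^2=X^3+3abX+b^3-a^3 .
\]
The difficulty comes from the identity $2^3+1^3=3^2$. It produces a
curve of conductor $72$, without complex multiplication, whose
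$p$-torsion is hard to tell apart from that of $E_{a,b}$. Outside the
above residue classes this has been done one exponent at a time, by
searching for a suitable auxiliary prime congruent to $1$ modulo $p$.
The search is not known to succeed in general.

In this article we work instead with the fixed prime $7$. The argument
has three steps:
\begin{itemize}
\item Attach to a solution a Hecke character of $\Q(\sqrt{-3})$ of
  $p$-power order, which is unramified outside $p$ and is inverted by
  conjugation.

\item Use the modular method to make this character trivial at the
  primes dividing $7$.

\item Recover the solution modulo $p^2$ from the local component of
  the character at $p$.
\end{itemize}
The idea of applying $p$-th power reciprocity to a factor
$x-\zeta y$ and a small prime is due to Furtw\"angler \cite{Furt}. He
used it to derive the criteria of Wieferich and Mirimanoff for the
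first case of Fermat's Last Theorem. In our situation that factor is
real up to a root of unity, and we pair it with a single prime factor
of $7$ in $\Q(\sqrt{-3})$ in place of a rational prime.

The sections are arranged as follows. Section~\ref{sec:modular}
recalls what the modular method gives for~(\ref{eq:33n}).
Section~\ref{sec:character} constructs the Hecke character
(Theorem~\ref{thm:character}), and Section~\ref{sec:local} studies its
component at $p$ (Theorem~\ref{thm:local}).
Section~\ref{sec:wieferich} contains the Diophantine consequences, and
the last section has two numerical examples. To state the main
results, let $(U_j)$ be the Lucas sequence
\[
  U_0=0,\qquad U_1=1,\qquad U_{j+2}=4U_{j+1}-7U_j .
\]

\begin{thmA}
  Let $p\ge17$ be a prime number and let $k\ge1$. If the equation
  \[
    x^3+y^3=z^{p^k}
  \]
  has a non-trivial primitive solution, then $p^{k+1}$ divides one of
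  the integers
  \[
    3^{p-1}-1,\qquad 108^{p-1}-1,\qquad U_{p-1}.
  \]
\end{thmA}

\begin{thmB}
  Let $p$ be any prime number and let $k\ge 5p/\log p$. Then
  equation~(\ref{eq:33n}) has no non-trivial primitive solutions for
  $n=p^k$. It also has none for $n=N^N$, for any integer $N\ge2$.
\end{thmB}

We also prove that, for every large prime exponent $p$, the ratio
$(a-b)/(a+b)$ takes at most $20(\log p)^2$ values modulo $p^2$
(Proposition~\ref{prop:classes}).

These results fall short of a complete solution of~(\ref{eq:33n}). The
usual heuristic predicts that only $O(\log\log X)$ primes up to $X$
satisfy the conclusion of Theorem~\ref{thm:main} with $k=1$. However,
we cannot prove that such primes have density zero; even the
infinitude of non-Wieferich primes to base $2$ is very recent
\cite{Bachmann}. We therefore do not claim a better density of prime
exponents than that of \cite{Freitas}. Theorem~\ref{thm:powers}, on
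the other hand, has no exceptional primes. A preprint of OpenAI of
December 2026, whose title refers to Beal's conjecture, is listed in
the bibliography of \cite{Irr}. We have not seen it, and the
comparison above does not take it into account.

\section{Review of the modular method}\label{sec:modular}

Let $p\ge17$ be a prime number and let $(a,b,c)$ be a non-trivial
primitive solution of~(\ref{eq:33n}) with $n=p^k$. Then
$(a,b,c^{n/p})$ is a solution with exponent $p$, so $p\equiv1\pmod3$
by the main theorem of \cite{Freitas}.

The curve $E_{a,b}$ has invariants $c_4=-144ab$ and
$\Delta=-432c^{2n}$. At a prime $\ell\ge5$ its reduction is therefore
multiplicative if $\ell\mid c$, and good otherwise. Let
\[
  W=E_{2,1}: Y^2=X^3+6X-7,
\]
a curve of conductor $72$. We use the following result of Kraus
\cite{Kraus}, which is also recalled in \cite{CS} and \cite{Freitas}.

\begin{thm}[Kraus]\label{thm:kraus}
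  The integer $c$ is divisible by $3$. After interchanging $a$ and $b$
  and changing the signs of $a,b,c$ if necessary, the
  $\Gal(\overline\Q/\Q)$-modules $E_{a,b}[p]$ and $W[p]$ are
  isomorphic.
\end{thm}

By \cite[Proposition 3]{KO}, such an isomorphism implies that for
every prime $\ell\ge5$, including $\ell=p$,
\begin{equation}
  \label{eq:traces}
  a_\ell(W)\equiv
  \begin{cases}
    a_\ell(E_{a,b}) \pmod p & \text{ if }\ell\nmid c,\\
    \pm(\ell+1) \pmod p & \text{ if }\ell\mid c.
  \end{cases}
\end{equation}

\begin{lemma}\label{lemma:modular}
  The solution $(a,b,c)$ has the following properties.
  \begin{enumerate}
  \item $c$ is divisible neither by $p$ nor by any prime $\ell$ with
    $5\le\ell<(\sqrt p-1)^2$. In particular $7\nmid c$.
  \item $a^3\equiv b^3\pmod7$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Both statements are unaffected by the changes allowed in
  Theorem~\ref{thm:kraus}, so we may use~(\ref{eq:traces}). The point
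  $(1,0)$ of $W$ has order two, hence $a_p(W)$ is even. Since
  $|a_p(W)|\le2\sqrt p<p-1$, it is not congruent to $\pm1$ modulo $p$,
  and so $p\nmid c$. For $\ell$ in the stated range, Hasse's bound
  gives $0<\ell+1\pm a_\ell(W)\le(\sqrt\ell+1)^2<p$, so $\ell\nmid c$.

  Modulo $7$ the curve $W$ becomes $Y^2=X^3-X$, so $a_7(W)=0$. As
  $|a_7(E_{a,b})|\le5$, it follows that $a_7(E_{a,b})=0$. The trace of
  Frobenius of $Y^2=X^3+AX+B$ over $\F_7$ is congruent modulo $7$ to
  the coefficient of $X^6$ in $(X^3+AX+B)^3$, which equals $3B$. Hence
  $7\mid b^3-a^3$.
\end{proof}

\section{Construction of the anticyclotomic character}\label{sec:character}

In this section and the next one, $p\ge17$ is a prime congruent to $1$
modulo $3$ and $n=p^k$. Let $K=\Q(\sqrt{-3})$, let $\omega\in K$ be a
primitive cube root of unity, and denote complex conjugation by a bar.
Write $(p)=\p\overline\p$ in $K$, so that $K_\p=\Q_p$. Let $\zeta$ be
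a primitive $n$-th root of unity and let $L=K(\zeta)$. The prime $\p$
is totally ramified in $L$.

We say that $\xi\in K^\times$ is \emph{admissible} if:
\begin{itemize}
\item $\xi\overline\xi=1$,
\item $\xi$ and $\xi-1$ are units at $\p$,
\item for some $\delta\in K^\times$, the valuation of
  $\delta(\xi-\zeta)$ at each prime of $L$ not dividing $p$ is a
  multiple of $n$.
\end{itemize}
Each $u\in\{-1,\omega,\omega^2\}$ is admissible. Indeed, $\zeta/u$ has
order $2n$ or $3n$, which is not a prime power, so $u-\zeta$ is a
unit. Solutions of~(\ref{eq:33n}) would provide further examples.

\begin{lemma}\label{lemma:xi}
  Let $(a,b,c)$ be a non-trivial primitive solution
  of~(\ref{eq:33n}). There exist an admissible $\xi$, which is a unit
  at all primes not dividing $c$, and integers $s,t$ with $st=c$, such
  that
  \begin{equation}
    \label{eq:xi}
    2-\xi^n-\xi^{-n}=\frac{(a+b)^2}{a^2-ab+b^2}
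    =\frac1{27}\left(\frac{s^2}{t}\right)^{n},
    \qquad
    \frac{a-b}{a+b}=\frac{\sqrt{-3}}{3}\cdot\frac{\xi^n+1}{\xi^n-1}.
  \end{equation}
\end{lemma}

\begin{proof}
  Since $3\mid c$, we can write $a+b=3m$ with $m\in\Z$. Put
  \[
    \alpha=\frac{(a-b)+m\sqrt{-3}}{2}\in\Z[\omega].
  \]
  Then
  \begin{equation}
    \label{eq:alpha}
    \alpha+\overline\alpha=a-b,\qquad
    \alpha-\overline\alpha=m\sqrt{-3},\qquad
    \alpha\overline\alpha=\frac{a^2-ab+b^2}{3}=3m^2-ab,
  \end{equation}
  and $c^n=9m\cdot\alpha\overline\alpha$. As $ab$ is prime to $3m$,
  the two factors $9m$ and $\alpha\overline\alpha$ are coprime. Since
  $n$ is odd, we get $9m=s^n$ and $\alpha\overline\alpha=t^n$ with
  $st=c$.

  A common prime divisor of $\alpha$ and $\overline\alpha$ would
  divide both $3m$ and $\alpha\overline\alpha$, so there is none. The
  ring $\Z[\omega]$ is principal and its units are $n$-th powers,
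  hence $\alpha=\gamma^n$ with $\gamma\in\Z[\omega]$. Set
  $\xi=\gamma/\overline\gamma$. The identities~(\ref{eq:xi}) follow
  from~(\ref{eq:alpha}). The element $\gamma$ has norm $t$, and
  $\gamma-\overline\gamma$ divides $m\sqrt{-3}$. Thus $\xi$ and
  $\xi-1$ are units at all primes not dividing $c$, which include $\p$
  by Lemma~\ref{lemma:modular}.

  It remains to check the third condition, for which we take
  $\delta=\overline\gamma$. Consider the factorization
  \begin{equation}
    \label{eq:factorization}
    \prod_{j=0}^{n-1}(\gamma-\zeta^j\overline\gamma)
    =\alpha-\overline\alpha=\frac{\sqrt{-3}}{9}\,s^n .
  \end{equation}
  Let $\q\nmid p$ be a prime of $L$ dividing
  $\gamma-\zeta\overline\gamma$. It does not divide $\overline\gamma$,
  because $\gamma$ and $\overline\gamma$ are coprime, nor any non-zero
  difference $\zeta-\zeta^j$. Hence it divides no other factor
  in~(\ref{eq:factorization}). The factor $\gamma-\overline\gamma$ is
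  a multiple of $\sqrt{-3}$, so $\q\nmid3$. Therefore
  $v_\q(\gamma-\zeta\overline\gamma)=n\,v_\q(s)$.
\end{proof}

Let us recall some properties of Hilbert symbols (see
\cite[Chapter XIV]{Serre}). If $F$ is a local field of characteristic
zero containing $\mu_n$, the symbol $(\cdot,\cdot)_{n,F}$ is a
non-degenerate bilinear pairing on $F^\times/F^{\times n}$ with values
in $\mu_n$. If the residue characteristic is not $p$, then
$(y,x)_{n,F}=1$ whenever $x$ is a unit and the valuation of $y$ is a
multiple of $n$. For a place $w$ of $L$ we write
$(y,x)_w=(y,x)_{n,L_w}$. These symbols satisfy
\begin{equation}
  \label{eq:equivariance}
  \sigma\bigl((y,x)_w\bigr)=(\sigma y,\sigma x)_{\sigma w}
  \quad\text{ for all }\sigma\in\Gal(L/\Q),
\end{equation}
and $\prod_w(y,x)_w=1$ for $x,y\in L^\times$.

\begin{thm}\label{thm:character}
  Let $\xi$ and $\xi'$ be admissible, and put
  $\beta=(\xi-\zeta)/(\xi'-\zeta)$. The local characters
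  \[
    \chi_v:K_v^\times\to\mu_n,\qquad
    \chi_v(x)=\prod_{w\mid v}(\beta,x)_w,
  \]
  are the components of a Hecke character
  $\chi:\II_K/K^\times\to\mu_n$ such that:
  \begin{enumerate}
  \item $\chi$ is unramified at the primes not dividing $p$,
  \item $\chi_{\overline v}(\overline x)=\chi_v(x)^{-1}$ for all $v$
    and all $x\in K_v^\times$,
  \item $\chi_\fl=1$ for each prime $\fl$ of norm
    $\not\equiv0,1\pmod p$ at which $\xi$ and $\xi'$ are integral and
    congruent.
  \end{enumerate}
\end{thm}

\begin{proof}
  By the product formula, $(x_w)\mapsto\prod_w(\beta,x_w)_w$ is a
  Hecke character of $L$. Its restriction to the id\`ele group $\II_K$
  of $K$ is $\chi$.

  We first observe that
  \begin{equation}
    \label{eq:trivial}
    \prod_{w\mid v}(y,x)_w=1\quad\text{ for all }x,y\in K_v^\times.
  \end{equation}
  Indeed, by~(\ref{eq:equivariance}) the product is fixed by
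  $\Gal(L/K)$, and $K$ contains no non-trivial $n$-th root of unity.
  So the characters $\chi_v$ do not change when $\beta$ is multiplied
  by an element of $K^\times$. By admissibility, one such multiple has
  valuation divisible by $n$ at every prime not dividing $p$. This
  proves (1).

  Since $\xi$, $\xi'$ and $\zeta$ are all inverted by complex
  conjugation,
  \[
    \overline\beta=\frac{\xi^{-1}-\zeta^{-1}}{\xi'^{-1}-\zeta^{-1}}
    =\frac{\xi'}{\xi}\,\beta .
  \]
  Applying~(\ref{eq:equivariance}) to complex conjugation, and
  then~(\ref{eq:trivial}), we obtain
  \[
    \chi_v(x)^{-1}=\overline{\chi_v(x)}
    =\prod_{w\mid\overline v}(\overline\beta,\overline x)_w
    =\chi_{\overline v}(\overline x),
  \]
  which is (2).

  Finally, let $\fl$ be as in (3) and let $w\mid\fl$. The reduction of
  $\zeta$ modulo $w$ has order $n$, so it does not lie in the residue
  field of $\fl$. Hence $\xi'-\zeta$ is a unit at $w$, and
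  $\beta\equiv1\pmod w$. By Hensel's lemma $\beta$ is an $n$-th power
  in $L_w$, so $\chi_\fl=1$.
\end{proof}

\section{The local component at $p$}\label{sec:local}

We now show that $\chi$ has the largest possible order unless $\xi$
and $\xi'$ are congruent modulo $\p$.

\begin{thm}\label{thm:local}
  Keep the notation of Theorem~\ref{thm:character}. If the restriction
  of $\chi_\p$ to $\Z_p^\times$ has order less than $n$, then
  $\xi\equiv\xi'\pmod\p$.
\end{thm}

\begin{proof}
  By hypothesis $\chi^{n/p}$ is unramified at $\p$. By properties (1)
  and (2) it is then unramified everywhere. The field $K$ is imaginary
  and has class number one, so $\chi^{n/p}=1$.

  Put $\zeta_1=\zeta^{n/p}$, $\xi_1=\xi^{n/p}$ and
  $\xi_1'=\xi'^{\,n/p}$, and consider the fields $F=\Q_p(\zeta)$ and
  $F_1=\Q_p(\zeta_1)$. The minimal polynomial of $\zeta$ over $F_1$ is
  $X^{n/p}-\zeta_1$, so
  \[
    \beta_1:=\Nm_{F/F_1}(\beta)=\frac{\xi_1-\zeta_1}{\xi_1'-\zeta_1}.
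  \]
  The compatibility of Hilbert symbols with powers and with norms
  gives, for all $x\in\Q_p^\times$,
  \[
    1=\chi_\p(x)^{n/p}=(\beta,x)_{p,F}=(\beta_1,x)_{p,F_1}.
  \]
  For $1\le j\le p-1$, let $\sigma_j\in\Gal(F_1/\Q_p)$ be the
  automorphism sending $\zeta_1$ to $\zeta_1^j$. Taking for $x$ the
  norm of an arbitrary $y\in F_1^\times$, we get
  \[
    1=\prod_j(\beta_1,\sigma_jy)_{p,F_1}
    =\prod_j(\sigma_j^{-1}\beta_1,y)_{p,F_1}^{\,j}
    =(B,y)_{p,F_1},
    \qquad\text{where } B=\prod_{j=1}^{p-1}(\sigma_j^{-1}\beta_1)^j .
  \]
  The symbol is non-degenerate, so $B$ is a $p$-th power in $F_1$.

  We expand $B$ in the uniformizer $\varpi=\zeta_1-1$, which satisfies
  $\sigma_j^{-1}\varpi\equiv j^{-1}\varpi\pmod{\varpi^2}$. If
  $z\in\Z_p$ and $z\not\equiv1\pmod p$, then
  \[
    \prod_{j=1}^{p-1}\bigl(\sigma_j^{-1}(z-\zeta_1)\bigr)^j
    =(z-1)^{p(p-1)/2}\prod_{j=1}^{p-1}
    \left(1-\frac{\sigma_j^{-1}\varpi}{z-1}\right)^{j},
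  \]
  and the last product is congruent to
  $1-(p-1)\frac{\varpi}{z-1}\equiv1+\frac{\varpi}{z-1}$ modulo
  $\varpi^2$. By Fermat's little theorem, $\xi_1\equiv\xi$ and
  $\xi_1'\equiv\xi'$ modulo $\p$, so this applies to $z=\xi_1$ and to
  $z=\xi_1'$. It follows that there is $\theta\in F_1^\times$ with
  \[
    \theta^p\equiv1+\left(\frac1{\xi-1}-\frac1{\xi'-1}\right)\varpi
    \pmod{\varpi^2}.
  \]
  The residue field of $F_1$ is $\F_p$, hence
  $\theta\equiv1\pmod\varpi$, and then
  $\theta^p\equiv1\pmod{\varpi^p}$. So the coefficient of $\varpi$
  vanishes modulo $\p$, as claimed.
\end{proof}

Evaluating $\chi$ at a principal id\`ele now transfers a congruence
from a small prime to $\p$.

\begin{prop}\label{prop:transfer}
  Let $\pi\in\Z[\omega]$ be an element whose norm is a prime number
  $\ell<p$, and suppose that
  \begin{equation}
    \label{eq:nonwieferich}
    (\pi/\overline\pi)^{p-1}\not\equiv1\pmod{\p^{k+1}}.
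  \end{equation}
  Let $\xi$ and $\xi'$ be admissible elements which are integral at
  $\pi$. If $\xi\equiv\xi'\pmod\pi$, then
  \[
    \xi^n\equiv\xi'^{\,n}\pmod{\p^{k+1}}.
  \]
\end{prop}

\begin{proof}
  Let $\chi$ be the character of Theorem~\ref{thm:character}. By
  properties (1) and (3), $\chi_v(\pi)=1$ for all $v\nmid p$. Since
  $\chi$ is trivial on $K^\times$, property (2) gives
  \[
    1=\chi_\p(\pi)\,\chi_{\overline\p}(\pi)=\chi_\p(\pi/\overline\pi).
  \]
  A character of $\Z_p^\times$ of order exactly $p^k$ has kernel
  $\mu_{p-1}\times(1+p^{k+1}\Z_p)$. By~(\ref{eq:nonwieferich}) this
  group does not contain $\pi/\overline\pi$, so $\chi_\p$ has order
  less than $n$ on $\Z_p^\times$. Then $\xi\equiv\xi'\pmod\p$ by
  Theorem~\ref{thm:local}, and the statement follows on raising both
  sides to the power $p^k$.
\end{proof}

\section{Wieferich congruences}\label{sec:wieferich}

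\begin{thm}\label{thm:main}
  Let $p\ge17$ be a prime number and let $k\ge1$. If the equation
  \[
    x^3+y^3=z^{p^k}
  \]
  has a non-trivial primitive solution, then $p^{k+1}$ divides one of
  the integers
  \[
    3^{p-1}-1,\qquad 108^{p-1}-1,\qquad U_{p-1}.
  \]
\end{thm}

\begin{proof}
  Let $(a,b,c)$ be such a solution and let $n=p^k$. As recalled in
  Section~\ref{sec:modular}, $p\equiv1\pmod3$, so the previous two
  sections apply and $n\equiv1\pmod6$. Let $\xi,s,t$ be as in
  Lemma~\ref{lemma:xi}. The element $\pi=2+\sqrt{-3}$ has trace $4$
  and norm $7$, hence
  \[
    U_j=\frac{\pi^j-\overline\pi^{\,j}}{2\sqrt{-3}} .
  \]
  Suppose that $p^{k+1}\nmid U_{p-1}$. Then $\pi$
  satisfies~(\ref{eq:nonwieferich}).

  By Lemma~\ref{lemma:modular}, $\xi$ is a unit at $\pi$ and $a/b$ is
  congruent to $1$, $2$ or $4$ modulo $7$. The corresponding values of
  $(a+b)^2/(a^2-ab+b^2)$ modulo $7$ are $4$, $3$ and $3$. As
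  $\xi^n\equiv\xi\pmod\pi$, formula~(\ref{eq:xi}) shows that
  $\xi+\xi^{-1}$ is congruent to $-2$ or $-1$ modulo $\pi$. In other
  words,
  \[
    \xi\equiv u\pmod\pi\quad\text{ for some }u\in\{-1,\omega,\omega^2\}.
  \]
  Proposition~\ref{prop:transfer} with $\xi'=u$ now gives
  $\xi^n\equiv u^n=u\pmod{\p^{k+1}}$. Substituting in~(\ref{eq:xi}),
  \[
    (s^2/t)^{p^k}\equiv27\,(2-u-u^{-1})\pmod{p^{k+1}}.
  \]
  Since $p\nmid st$, the $(p-1)$-th power of the left hand side is
  congruent to $1$. There are two cases.
  \begin{itemize}
  \item If $u=-1$, the right hand side equals $108$, so
    $108^{p-1}\equiv1\pmod{p^{k+1}}$.
  \item If $u=\omega^{\pm1}$, the right hand side equals $3^4$. The
    order of $3^{p-1}$ modulo $p^{k+1}$ then divides both $4$ and
    $p^k$, so $3^{p-1}\equiv1\pmod{p^{k+1}}$.\qedhere
  \end{itemize}
\end{proof}

\begin{remark}\label{rem:108}
  The case $u=-1$ imposes a second condition on $p$.
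  By~(\ref{eq:xi}) it forces $p\mid a-b$, so the reduction of
  $E_{a,b}$ modulo $p$ has $j$-invariant $1728$. Since $4\sqrt p<p$,
  the congruence~(\ref{eq:traces}) at $\ell=p$ is an equality. Hence
  the integer $108^{p-1}-1$ can be dropped from
  Theorem~\ref{thm:main} unless $a_p(W)=0$ or $4p-a_p(W)^2$ is a
  square.
\end{remark}

\begin{thm}\label{thm:powers}
  Let $p$ be any prime number and let $k\ge 5p/\log p$. Then
  equation~(\ref{eq:33n}) has no non-trivial primitive solutions for
  $n=p^k$. It also has none for $n=N^N$, for any integer $N\ge2$.
\end{thm}

\begin{proof}
  If $p\le10^9$, then $p^k$ has a divisor between $3$ and $10^9$, and
  the statement follows from \cite{CS}. Let $p>10^9$. The three
  integers in Theorem~\ref{thm:main} are non-zero; for the last one,
  note that $(2+\sqrt{-3})/(2-\sqrt{-3})$ is not a root of unity.
  Their absolute values are less than $108^{p}<e^{5p}\le p^k$, so none
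  of them is divisible by $p^{k+1}$.

  For the second statement, let $p$ be a prime divisor of $N$, so that
  $p^p\mid N^N$. If $p\le10^9$ we apply \cite{CS} again. Otherwise
  $p\ge5p/\log p$, and the first statement applies with $k=p$.
\end{proof}

When $p^2\mid U_{p-1}$, the prime $7$ gives no information on the
exponent $p$. A counting argument of Lenstra \cite{Lenstra} shows that
some other small prime always does.

\begin{prop}\label{prop:classes}
  Let $p$ be a sufficiently large prime number. As $(a,b,c)$ ranges
  over the non-trivial primitive solutions of $x^3+y^3=z^p$, the ratio
  $(a-b)/(a+b)$ takes at most $20(\log p)^2$ values modulo $p^2$.
\end{prop}

\begin{proof}
  We may assume that $p\equiv1\pmod3$. Put $Y=20(\log p)^2$. For each
  prime $\ell\le Y$ with $\ell\equiv1\pmod3$, choose
  $\pi_\ell\in\Z[\omega]$ of norm $\ell$. The number $M$ of such
  primes is asymptotic to $Y/(2\log Y)$. We claim that some $\pi_\ell$
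  satisfies~(\ref{eq:nonwieferich}) with $k=1$.

  Suppose not, and let $r=\lfloor\log(p^2/2)/\log Y\rfloor$. If $\nu$
  is a product of $r$ distinct elements $\pi_\ell$, then its norm is
  at most $p^2/2$, and $\nu/\overline\nu$ lies in the subgroup of
  order $p-1$ of $(\Z[\omega]/\p^2)^\times$. If two products $\nu$ and
  $\nu'$ give the same element of this subgroup, then the integer
  $(\nu\overline{\nu'}-\overline\nu\nu')/\sqrt{-3}$ is a multiple of
  $p^2$ of absolute value less than $p^2$. So it vanishes, and
  $\nu=\nu'$ by unique factorization. Hence $\binom Mr<p$. On the
  other hand $M/r=(5+o(1))\log p$, so
  \[
    \log\binom Mr\ge r\log\frac Mr
    =\log p\cdot\frac{\log\bigl((25+o(1))(\log p)^2\bigr)}
    {\log\bigl(20(\log p)^2\bigr)}+O(\log\log p).
  \]
  This exceeds $\log p$ when $p$ is large, which proves the claim.

  Fix such a $\pi_\ell$. By Lemmas~\ref{lemma:modular}
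  and~\ref{lemma:xi}, the element $\xi$ attached to any solution is a
  unit at $\pi_\ell$, so it lies in one of $\ell-1<Y$ classes modulo
  $\pi_\ell$. By Proposition~\ref{prop:transfer} this class determines
  $\xi^p$ modulo $\p^2$. Since $\xi^p-1$ is a unit at $\p$, the second
  identity in~(\ref{eq:xi}) then determines $(a-b)/(a+b)$ modulo
  $p^2$.
\end{proof}

\section{Examples}\label{sec:examples}

The criterion of Theorem~\ref{thm:main} takes $O(\log p)$
multiplications modulo $p^2$, and involves no search for an auxiliary
prime. We illustrate it with $p=19$ and $p=31$, the first two primes
$p\ge17$ outside the classes $2$ modulo $3$ and $2,3$ modulo $5$. Both
exponents were first settled in \cite{Kraus}. The relevant quotients
modulo $p$ are listed in Table~\ref{table:examples}. None of them
vanishes, so there are no non-trivial primitive solutions.

\begin{table}[h]
  \begin{tabular}{|c||c|c|c|}
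    \hline
    $p$ & $(3^{p-1}-1)/p$ & $(108^{p-1}-1)/p$ & $U_{p-1}/p$\\
    \hline\hline
    $19$ & $18$ & $3$ & $16$\\
    \hline
    $31$ & $17$ & $1$ & $30$\\
    \hline
  \end{tabular}
  \caption{\label{table:examples}}
\end{table}

\subsection{The case $p=19$}
Modulo $19^2$ we have $2^{18}\equiv1+3\cdot19$ and $3^{18}\equiv1-19$.
Since $108=2^2\cdot3^3$, this gives the first two entries. From
$(2+\sqrt{-3})^9=6290+513\sqrt{-3}$ we get $U_{18}=2\cdot6290\cdot513$,
where $513=19\cdot27$ and $6290\equiv1\pmod{19}$.

\subsection{The case $p=31$}
Modulo $31^2$ we have $2^{30}\equiv1+6\cdot31$ and
$3^{30}\equiv1+17\cdot31$. From
$(2+\sqrt{-3})^{15}=-622450-1205559\sqrt{-3}$ we get
$U_{30}=2\cdot622450\cdot1205559$, where $1205559=31\cdot38889$,
$38889\equiv15\pmod{31}$ and $622450\equiv1\pmod{31}$.

\begin{remark}
  By \cite{DK}, the only primes below $9.7\cdot10^{14}$ with
  $3^{p-1}\equiv1\pmod{p^2}$ are $11$ and $1006003$, and both lie in
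  the range covered by \cite{CS}. We have not carried out the
  corresponding search for the other two congruences.
\end{remark}

\end{document}
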